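\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}

\begin{document}

\title{Sharper bounds for coloring touching strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of strings in the plane is $k$-touching if no two of them cross and every point lies on at most $k$ of them. We want to color the strings so that intersecting strings get different colors. Esperet, Gon\c calves and Labourel proved that $k+5$ colors suffice for straight-line segments, and conjectured that $k+c$ colors suffice whenever any two strings meet at most once. We prove their conjecture with $c=8$. For $k\ge 5000$ we find the optimal bounds: $k+1$ for segments, and $k+2$ for strings that pairwise meet at most once. For segments we also obtain $k+4$ when $k\ge 12$ and $k+3$ when $k\ge 21$. Finally, we show that every $k$-touching set of strings is $(6k-6)$-colorable, which improves the bound $6ek+1$ of Fox and Pach.
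\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $\cS$ of subsets of the plane, its \emph{intersection graph} $G(\cS)$ has one vertex for each member of $\cS$ and one edge for each pair of members with a common point. By a \emph{coloring} of $\cS$ we mean a proper coloring of $G(\cS)$, and we speak of neighbors and degrees in the same way.

A \emph{string} is a simple arc in the plane. Any two strings are assumed to have finitely many common points, which we call \emph{contact points}. A set of strings is \emph{$k$-touching} if no two strings cross and no point lies on more than $k$ strings. Throughout, $k\ge 2$. The set is \emph{$1$-intersecting} if any two strings have at most one common point, and it is a \emph{contact system} if no point is interior to two strings. Non-crossing straight-line segments form a $1$-intersecting contact system. A contact system is \emph{one-sided} if the strings that end at an interior point of a string $s$ always arrive there from the same side of $s$.

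\medskip

Hlin\v en\'y~\cite{Hli98} asked whether one-sided $1$-intersecting $k$-touching contact systems can be colored with $k+c$ colors, for some constant $c$. Esperet, Gon\c calves and Labourel~\cite{EGL16} proved the bound $k+5$ for segments, the bound $\lceil 4k/3\rceil+6$ for $1$-intersecting contact systems, and the bound $3k$ for all $1$-intersecting $k$-touching sets. They conjectured that the last bound can be lowered to $k+c$. Cames van Batenburg, Esperet and M\"uller~\cite{CEM17} then answered Hlin\v en\'y's question: in the one-sided case $k+127$ colors suffice, and $k+1$ suffice when $k\ge 490$. Related bounds, in the language of embedded hypergraphs, are due to Ossona de Mendez~\cite{Oss99}. The proof in~\cite{CEM17} thickens the strings into regions with disjoint interiors. This is not possible when a string is touched from both sides at the same point, so the result covers neither all sets of segments nor the conjecture.

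For arbitrary $k$-touching sets, Fox and Pach~\cite{FP10} proved the bound $6ek+1\approx 16.31k$. A small gain, to about $16.12k$, is announced in~\cite{EGL16}, and the bound $15.95k$ is proved in~\cite{CEM17} for non-crossing Jordan curves. In the other direction, $\frac92(k-1)$ colors may be needed when $k$ is odd~\cite{EGL16}.

\medskip

In Section~\ref{sec:general} we prove that every $k$-touching set of strings is $(6k-6)$-colorable. This was previously known for $x$-monotone strings, through bar visibility graphs~\cite{DEG07,EGL16}. The underlying bound on the number of edges is best possible up to an additive term depending only on $k$.

In Section~\ref{sec:simple} we prove the conjecture of~\cite{EGL16} with $c=8$. We also extend the bound $k+5$ from segments to all $1$-intersecting contact systems, and lower it to $k+4$ for $k\ge 12$ and to $k+3$ for $k\ge 21$.

In Section~\ref{sec:large} we settle both problems exactly for $k\ge 5000$. The largest chromatic number is then $k+2$ for $1$-intersecting sets, and $k+1$ for $1$-intersecting contact systems and for segments. None of our results assumes one-sidedness. We do not improve the bound $k+5$ for segments when $k\le 11$, and in the one-sided case the threshold of~\cite{CEM17} remains better than ours.

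\section{General bounds}\label{sec:general}

We begin with two observations from~\cite[Section 2]{EGL16}.

\begin{observation}\label{obs:poly}
A $k$-touching set of strings can be redrawn so that all strings are polygonal lines, without changing the way they meet.
\end{observation}

\begin{observation}\label{obs:planar}
The intersection graph of a $2$-touching set of strings is planar.
\end{observation}

From now on all strings are polygonal. Let $d(p)$ be the number of strings through a contact point $p$. Choose pairwise disjoint small polygonal disks $D_p$ around the contact points, so that $D_p$ meets only the strings through $p$, each in one or two segments issuing from $p$. Since the strings do not cross, their portions in $D_p$ can be replaced by pairwise disjoint polygonal arcs in $D_p$ that meet the boundary of $D_p$ in the same points. We call this \emph{separating the strings at $p$}.

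\begin{theorem}\label{th:general}
A $k$-touching set of $n\ge k$ strings has at most $3(k-1)n-5\binom k2$ intersecting pairs. Every $k$-touching set of strings is $(6k-6)$-colorable.
\end{theorem}

The first assertion shows that every nonempty $k$-touching set has average degree less than $6k-6$ (this is trivial when $n<k$), so the second follows by greedy coloring. To obtain the first, separate the strings at all contact points and apply the next lemma to the disks $D_p$. A \emph{site} is a nonempty connected union of finitely many segments.

\begin{lemma}\label{lem:sites}
Let $\cA$ be a set of $n\ge k$ pairwise disjoint sites. Let $\cD$ be a finite set of pairwise disjoint closed polygonal disks, each meeting at most $k$ sites. Then at most $3(k-1)n-5\binom k2$ pairs of sites meet a common disk of $\cD$.
\end{lemma}

Like Fox and Pach, we take a random sample of the sites. We use it to derive an exact identity for a Voronoi diagram, following the method of Clarkson and Shor~\cite{CS89}. For point sites, a bound of the same shape is known for higher-order Delaunay graphs~\cite{ABG09}. See~\cite{BCK15,BOP26} for higher-order diagrams of more general sites, and~\cite{MP15} for Voronoi diagrams in plane triangulations. In our setting one site may surround another, and the ``gates'' defined below account for this.

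\begin{proof}
Take a simple plane triangulation $T$ in which each site is a connected subgraph, each disk of $\cD$ is a union of faces, and the triangle bounding the outer face $f_0$ avoids all sites and disks. Give length $0$ to the three edges of $f_0$, length $1$ to the edges contained in a disk of $\cD$, and length $|E(T)|+1$ to all other edges.

For a vertex $x$, let $<_x$ order the sites by increasing distance from $x$ in $T$, with ties broken by one fixed order on $\cA$. Put $P_a(x)=\{b\in\cA: b<_x a\}$. The choice of lengths has three consequences:
\begin{itemize}
\item $P_a(x)=\emptyset$ if $x\in a$;
\item the three vertices of $f_0$ have the same order;
\item if $x$ lies in a disk $D\in\cD$, then the sites meeting $D$ come first in $<_x$.
\end{itemize}

For each site $a$, let $F_a$ be a spanning tree of $T$ formed by a spanning tree of $a$ and a forest of shortest paths to $a$. Root it at a vertex of $a$. Then
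\begin{equation}\label{eq:mono}
P_a(x')\subseteq P_a(x)\quad\text{whenever $x'$ is the parent of $x$ in $F_a$.}
\end{equation}
Indeed, both sets are empty if $x\in a$. Otherwise, going from $x'$ to $x$ increases the distance to $a$ by the length of $xx'$, and increases the distance to any other site by at most that much.

The edges outside $F_a$ correspond to a spanning tree $F_a^*$ of the dual of $T$, which we root at $f_0$. For a face $f\ne f_0$, let $e_a(f)$ be the edge between $f$ and its parent in $F_a^*$. Thus $e_a$ is a bijection from the faces other than $f_0$ to the edges outside $F_a$.

\smallskip

A \emph{labeling} of an edge or a face assigns a site $\lambda(x)$ to each of its vertices $x$. Its \emph{conflict set} is $K(\lambda)=\bigcup_x P_{\lambda(x)}(x)$, and its \emph{level} is $|K(\lambda)|$. It is \emph{valid} if $K(\lambda)$ contains none of its labels. We count two kinds of valid labelings.
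\begin{itemize}
\item A \emph{tripod} is a valid labeling of a face by three distinct sites.
\item An \emph{$(a,b)$-gate}, for $a\ne b$, is a valid labeling of a face $f\ne f_0$ in which both ends of $e_a(f)$ have label $a$ and the third vertex has label $b$.
\end{itemize}
Let $t_j$ and $g_j$ be the numbers of tripods and gates of level $j$, and put $g=g_0+\dots+g_{k-2}$.

For a nonempty set $R\subseteq\cA$, the \emph{owner} of a vertex $x$ is the first site of $R$ in $<_x$. A labeling \emph{occurs} in $R$ if it gives each vertex its owner. This happens exactly when $R$ contains its labels and avoids its conflict set; in particular such a labeling is valid. Let $t(R)$ and $g(R)$ count the tripods and gates that occur in $R$. For $a\in R$, let $V_a$ be the set of vertices owned by $a$. By~\eqref{eq:mono}, $V_a$ contains the root of $F_a$ and induces a subtree of $F_a$.

\begin{claim}\label{cl:euler}
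For every nonempty $R\subseteq\cA$, we have $\frac12t(R)+g(R)=|R|-1$.
\end{claim}

For $a\in R$, let $v_a,m_a,\phi_a$ count the vertices, edges and faces of $T$ all of whose vertices lie in $V_a$. Let $\varepsilon_a=1$ if $a$ owns the vertices of $f_0$, and $\varepsilon_a=0$ otherwise. Let $\gamma_a$ count the gates with repeated label $a$ that occur in $R$. Of the $m_a$ edges, $v_a-1$ belong to $F_a$. The bijection $e_a$ shows that the remaining ones number $(\phi_a-\varepsilon_a)+\gamma_a$. Hence $v_a-m_a+\phi_a=1+\varepsilon_a-\gamma_a$, and
\[
\sum_{a\in R}(v_a-m_a+\phi_a)=|R|+1-g(R).
\]
On the other hand, if $u$ faces have exactly two owners, then $u+\frac32t(R)$ edges have two owners. By Euler's formula the same sum equals
\[
2+\bigl(u+\tfrac32t(R)\bigr)-\bigl(u+t(R)\bigr)=2+\tfrac12t(R).
\]
The claim follows.

\begin{claim}\label{cl:identity}
$\frac12t_{k-2}+g=(k-1)n-\binom k2$.
\end{claim}

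Let $0<q<1$, and put each site in $R$ independently with probability $1-q$. A valid labeling of level $j$ with $i$ distinct labels occurs with probability $(1-q)^iq^j$. Nothing occurs when $R=\emptyset$, which has probability $q^n$. Taking expectations in Claim~\ref{cl:euler} and dividing by $(1-q)^3$ gives
\[
\frac12\sum_jt_jq^j+\frac1{1-q}\sum_jg_jq^j=\frac n{(1-q)^2}-\frac{1-q^n}{(1-q)^3}.
\]
Since $k-2<n$, comparing the coefficients of $q^{k-2}$ proves the claim.

\begin{claim}\label{cl:pairs}
At most $\frac32t_{k-2}+g$ pairs of sites meet a common disk.
\end{claim}

Let $a,b$ meet a disk $D\in\cD$, and take $R=\{a,b\}$. The sets $V_a$ and $V_b$ are connected and partition the vertices, so the edges between them correspond to a cycle of the dual. We view this cycle as a cyclic sequence $\Gamma$ in which edges and faces of $T$ alternate. Label each member $\sigma$ of $\Gamma$ by the owners of its vertices, and write $K(\sigma)$ for its conflict set. Call $\sigma$ \emph{low} if $|K(\sigma)|\le k-2$. The two edges of $\Gamma$ on a low face are low.

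Some edge of $\Gamma$ is low. To see this, take a vertex $x$ in $D$, say with $a<_xb$. Then $a\in P_b(x)$ and $|P_b(x)|\le k-1$. The path from $x$ to the root of $F_b$ has an edge $vv'$, with $v'$ the parent of $v$, such that $a\in P_b(v)$ and $a\notin P_b(v')$. This edge is in $\Gamma$. By~\eqref{eq:mono}, its conflict set $P_a(v)\cup P_b(v')$ is contained in $P_b(x)\setminus\{a\}$.

By Claim~\ref{cl:euler}, exactly one gate occurs in $R$, and its face is in $\Gamma$. If all faces of $\Gamma$ are low, this gate has level at most $k-2$. A gate determines its pair of labels, so this case arises for at most $g$ pairs $\{a,b\}$.

Otherwise, walk along $\Gamma$ from a low edge, in each of the two directions, until the first face that is not low. This gives two distinct pairs $(e,f)$ in which $e$ is a low edge of $\Gamma$ and $f$ is a face containing $e$ that is not low. For such a pair, let $z$ be the vertex of $f$ outside $e$, and let $o\in\{a,b\}$ be its owner. Then
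\[
|K(e)|\le k-2<|K(e)\cup P_o(z)|.
\]
List $P_o(z)\setminus K(e)$ in the order $<_z$, and let $c$ be the element in position $k-1-|K(e)|$. The set $K(e)\cup P_c(z)$ has exactly $k-2$ elements and contains none of $a,b,c$. So changing the label of $z$ to $c$ gives a tripod of level $k-2$. This tripod, together with the marked edge $e$, determines $\{a,b\}$ and $(e,f)$. There are $3t_{k-2}$ marked tripods of this level, so the second case arises for at most $\frac32t_{k-2}$ pairs. This proves the claim.

\begin{claim}\label{cl:gates}
$g\ge\binom k2$.
\end{claim}

Suppose that $|R|\ge2$ and that $a$ owns the vertices of $f_0$. Among the faces with a vertex outside $V_a$, take one closest to $f_0$ in $F_a^*$. It carries an $(a,b)$-gate that occurs in $R$, for some $b\in R$.

Now let $a$ be the $i$-th site in the order at $f_0$, where $1\le i\le k-1$. Let $R$ consist of $a$ and all later sites. Find an $(a,b)$-gate as above, delete $b$ from $R$, and repeat, for $k-i$ steps in all. At each step at most $k-2$ sites are missing from $R$, so $|R|\ge2$ and the gate has level at most $k-2$. The gates found are all distinct, and summing $k-i$ over $i$ proves the claim.

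\medskip

By the last three claims, the number of pairs that meet a common disk is at most
\[
\tfrac32t_{k-2}+g=3(k-1)n-3\tbinom k2-2g\le3(k-1)n-5\tbinom k2.\qedhere
\]
\end{proof}

The coefficient $3(k-1)$ cannot be lowered. For all large $n$ there are bar $(k-2)$-visibility graphs with $n$ vertices and $(k-1)(3n-4k+2)$ edges~\cite{DEG07}, and these are intersection graphs of $k$-touching strings~\cite{EGL16}.

For $k=3$, Theorem~\ref{th:general} gives $12$ colors in place of the $19$ of~\cite{EGL16}. It also applies to $k$-touching Jordan curves, since we can remove from each curve a short open arc with no contact point. Finally, if $n\ge k$ strings pairwise intersect, the theorem gives $(n-k)(n-5k+5)\le0$. So cliques have size at most $5(k-1)$, which is close to the size $\frac92(k-1)$ attained in~\cite{EGL16}.

\section{1-intersecting strings and contact systems}\label{sec:simple}

We now prove the conjecture of~\cite{EGL16}, together with stronger bounds for contact systems.

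\begin{theorem}\label{th:conj}
Every $1$-intersecting $k$-touching set of strings is $(k+8)$-colorable.
\end{theorem}

\begin{theorem}\label{th:contact}
Every $1$-intersecting $k$-touching contact system, and in particular every $k$-touching set of segments, is $(k+5)$-colorable. It is $(k+4)$-colorable if $k\ge12$, and $(k+3)$-colorable if $k\ge21$.
\end{theorem}

Both classes are closed under taking subsets, so it is enough to find a string of small degree. To treat them together, we put $r=1$ when working with contact systems and $r=2$ when working with arbitrary $1$-intersecting sets.

Let $\cS$ have $n\ge1$ strings and $m$ intersecting pairs. Let $B$ be the set of contact points $p$ with $d(p)\ge4$, and let $n_0$ be the number of strings that avoid $B$. Put
\[
y=\sum_{s\in\cS}\max(|s\cap B|-1,0)=\sum_{p\in B}d(p)-(n-n_0).
\]
The main new point is to apply Euler's formula to the points of $B$ alone.

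\begin{lemma}\label{lem:count}
We have $y\le3|B|$, with strict inequality if $B\ne\emptyset$. Moreover,
\begin{gather}
\sum_p(d(p)-1)\le(r+1)n,\label{eq:all}\\
2m<(k+3r+2)n,\label{eq:avg}\\
2m+(k-3)|B|+kn_0\le(k+3r+3)n.\label{eq:stab}
\end{gather}
\end{lemma}

\begin{proof}
Separate the strings at all contact points outside $B$. The pieces of strings between consecutive points of $B$ are the edges of a plane graph with vertex set $B$ and $y$ edges. This graph is simple, because strings are simple arcs and no two of them share two points. This proves the first assertion, which can be rewritten as
\begin{equation}\label{eq:big}
\sum_{p\in B}(d(p)-3)\le n-n_0,\quad\text{with strict inequality if }B\neq\emptyset.
\end{equation}

In a contact system, at least $d(p)-1$ strings end at $p$, and there are $2n$ ends in all. This gives~\eqref{eq:all} for $r=1$. For $r=2$ we argue as in~\cite[Section 3]{EGL16}. Separate the strings at every contact point $p$, and link the $d(p)$ arcs in $D_p$ into a tree by $d(p)-1$ disjoint curves. Contracting each string to a vertex yields a simple planar graph with $n$ vertices and $\sum_p(d(p)-1)$ edges, and~\eqref{eq:all} follows.

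We have $2m=\sum_pd(p)(d(p)-1)$ and $d(d-1)=3(d-1)+(d-1)(d-3)$. The last product is nonpositive for $d\in\{2,3\}$, so~\eqref{eq:all} gives
\begin{equation}\label{eq:edges}
2m\le3(r+1)n+\sum_{p\in B}(d(p)-1)(d(p)-3).
\end{equation}
By~\eqref{eq:big} the sum is less than $(k-1)n$, also when $B$ is empty. This proves~\eqref{eq:avg}.

For $4\le d\le k$ we have $(d-3)(k-d+1)\ge k-3$, that is, $(d-1)(d-3)+(k-3)\le k(d-3)$. Substituting this in~\eqref{eq:edges} and using~\eqref{eq:big} proves~\eqref{eq:stab}.
\end{proof}

Inequality~\eqref{eq:avg} implies Theorem~\ref{th:conj} and the first assertion of Theorem~\ref{th:contact}. The other two assertions follow from the next lemma.

\begin{lemma}\label{lem:degen}
A nonempty $1$-intersecting $k$-touching contact system has a string of degree at most $k+3$ if $k\ge12$, and a string of degree at most $k+2$ if $k\ge21$.
\end{lemma}

\begin{proof}
Suppose that $k\ge12$ and that all degrees are at least $k+j$, where $j\in\{3,4\}$. By~\eqref{eq:stab} with $r=1$,
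\begin{equation}\label{eq:few}
(k-3)|B|+kn_0\le(6-j)n.
\end{equation}
In particular $n_0<n$, so $B\ne\emptyset$ and $y<3|B|$.

Let $\sigma=\sum_{p\notin B}d(p)(d(p)-1)$ be the number of ordered pairs of strings that meet outside $B$. By~\eqref{eq:all},
\[
\sigma\le3\Bigl(2n-\sum_{p\in B}(d(p)-1)\Bigr)=3(n+n_0-y+|B|).
\]
At least $n-n_0-y$ strings contain exactly one point of $B$, and each of them meets at least $j+1$ strings outside $B$. Each string avoiding $B$ meets at least $k+j$ strings. Hence
\[
\sigma\ge(j+1)(n-n_0-y)+(k+j)n_0.
\]
Comparing the two bounds, we get
\[
(j-2)n+(k-4)n_0\le(j-2)y+3|B|<3(j-1)|B|.
\]
With~\eqref{eq:few}, this yields $(j-2)(k-3)<3(j-1)(6-j)=18$. So $k<12$ if $j=4$, and $k<21$ if $j=3$.
\end{proof}

For $k\le6$ there are $k$-touching sets of segments with minimum degree $k+4$~\cite{EGL16}, so some lower bound on $k$ is needed in Lemma~\ref{lem:degen}. Also, $K_7$ is the intersection graph of a $1$-intersecting $3$-touching set~\cite{EGL16}. The best constant that works for all $k$ in Theorem~\ref{th:conj} therefore lies between $4$ and $8$.

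\section{1-intersecting strings with large $k$}\label{sec:large}

For large $k$ the additive constants can be determined exactly.

\begin{theorem}\label{th:large}
Let $k\ge5000$. Every $1$-intersecting $k$-touching set of strings is $(k+2)$-colorable. Every $1$-intersecting $k$-touching contact system, and in particular every $k$-touching set of segments, is $(k+1)$-colorable.
\end{theorem}

We will show that in a minimal counterexample, many strings touch three members of one small set of strings. The following lemma rules this out.

\begin{lemma}\label{lem:hubs}
Let $\cS$ be a $1$-intersecting $3$-touching set of strings, and let $\cH\subseteq\cS$. Then at most $17|\cH|$ strings of $\cS\setminus\cH$ have three or more neighbors in $\cH$.
\end{lemma}

\begin{proof}
By~\eqref{eq:all} applied to $\cH$, at most $3|\cH|$ points lie on two or more strings of $\cH$. Each of them lies on at most one string outside $\cH$. Discard these strings, and let $A$ be the set of remaining strings outside $\cH$ with at least three neighbors in $\cH$.

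For each $s\in A$, choose three points where $s$ meets three distinct strings of $\cH$. Each chosen point lies on exactly one string of $\cH$ and on at most one string of $A\setminus\{s\}$. Draw an arc from $s$ to each other string of $A$ that contains one of the points chosen for $s$. The resulting digraph has outdegrees at most $3$, so its underlying graph is $7$-colorable and has an independent set $A'$ with $|A'|\ge|A|/7$.

Keep only the strings of $A'\cup\cH$, and separate them at all contact points except those chosen for strings of $A'$. The new set is $2$-touching, and its intersection graph is bipartite with $3|A'|$ edges. By Observation~\ref{obs:planar}, $3|A'|\le2(|A'|+|\cH|)$. Hence $|A|\le14|\cH|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
We keep the notation of Section~\ref{sec:simple}, so the aim is to use $k+r$ colors. Let $\cS$ be a counterexample with $n$ minimal. Every string has degree at least $k+r$, and we call its degree minus $k+r$ its \emph{excess}. Let $X=2m-(k+r)n$ be the total excess. By~\eqref{eq:stab},
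\begin{equation}\label{eq:budget}
X+(k-3)(|B|+n_0)\le(2r+3)n\le7n.
\end{equation}

When $r=1$, we may assume that each $p\in B$ is interior to some string $h_p$. Indeed, if all strings through $p$ end there, we prolong one of them slightly. The result is still a contact system, with the same contact points and the same graph.

Call a string \emph{regular} if it contains exactly one point of $B$. By Lemma~\ref{lem:count}, at most $n_0+y\le n_0+3|B|$ strings are not regular. For $p\in B$, the \emph{cluster} $C_p$ is the set of regular strings through $p$. The clusters partition the regular strings, and each is a clique. Two distinct clusters are \emph{adjacent} if a string of one meets a string of the other.

\begin{claim}\label{cl:adjacent}
There are at most $6|B|$ pairs of adjacent clusters.
\end{claim}

Keep only the regular strings and separate them at all contact points outside $B$. The unions of the nonempty clusters become pairwise disjoint sites. Each disk $D_x$ with $x\notin B$ meets at most three of these sites, and any two adjacent clusters meet a common such disk. The claim follows from Lemma~\ref{lem:sites} with $k=3$; it is trivial if there are fewer than three sites.

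\medskip

For each nonempty cluster $C_p$, let $s_p\in C_p$ be a string of least excess, and let $x_p$ be its excess. By minimality, $\cS\setminus\{s_p\}$ has a $(k+r)$-coloring $\varphi_p$.

\begin{claim}\label{cl:swap}
There is a set $M_p$ of $r+1$ colors with the following property. Apart from at most $x_p$ exceptions, every string of $C_p$ has, for each $\alpha\in M_p$, a neighbor that avoids $p$ and has color $\alpha$ under $\varphi_p$.
\end{claim}

Let $M$ be the set of colors that $\varphi_p$ does not use on the strings through $p$. Then $|M|=k+r-(d(p)-1)\ge r+1$. The string $s_p$ has exactly $|M|+x_p$ neighbors that avoid $p$. Every color of $M$ appears on them, since $\varphi_p$ does not extend to $s_p$. So at most $x_p$ colors outside $M$ appear on them. Call a string of $C_p\setminus\{s_p\}$ \emph{exceptional} if it has one of these colors. There are at most $x_p$ exceptional strings.

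Let $s\in C_p\setminus\{s_p\}$ be non-exceptional, and let $\alpha\in M$. If no neighbor of $s$ had color $\alpha$, we could recolor $s$ with $\alpha$ and give $s_p$ the former color of $s$. This would be a $(k+r)$-coloring of $\cS$. So $s$ has a neighbor of color $\alpha$, and this neighbor avoids $p$ because $\alpha\in M$. Any $r+1$ colors of $M$ can thus serve as $M_p$, which proves the claim.

\medskip

If $x_p\le7$, then $C_p$ has at most $7$ exceptional strings. If $x_p\ge8$, then $|C_p|$ is at most one eighth of the total excess of $C_p$. So there are at most $7|B|+X/8$ exceptional strings in all.

Let $\cH$ consist of the following strings:
\begin{itemize}
\item all strings that are not regular;
\item for each ordered pair $(C_p,C_{p'})$ of adjacent clusters, the strings of $C_{p'}$ whose color under $\varphi_p$ lies in $M_p$;
\item when $r=1$, the strings $h_p$ for $p\in B$.
\end{itemize}
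Since $C_{p'}$ is a clique, each ordered pair contributes at most $r+1$ strings. By Claim~\ref{cl:adjacent}, we get $|\cH|\le n_0+(3+36)|B|$ when $r=2$, and $|\cH|\le n_0+(3+24+1)|B|$ when $r=1$. In both cases $|\cH|\le n_0+39|B|$.

Let $s\notin\cH$ be non-exceptional, say $s\in C_p$. Each of the $r+1$ neighbors of $s$ given by Claim~\ref{cl:swap} is either not regular or in a cluster adjacent to $C_p$. In both cases it belongs to $\cH$. Since it avoids $p$ and $s$ is regular, it meets $s$ outside $B$.

We now modify $\cS$ near the points of $B$. If $r=2$, we separate the strings at each $p\in B$. If $r=1$, all strings through $p$ other than $h_p$ end at $p$, and we redraw them inside $D_p$ so that they are pairwise disjoint there and end at distinct points of $h_p$. In both cases the new set is $1$-intersecting and $3$-touching. Every non-exceptional string outside $\cH$ has three neighbors in $\cH$ in this new set: when $r=1$, the third neighbor of $s\in C_p$ is $h_p$. By Lemma~\ref{lem:hubs},
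\[
n\le|\cH|+17|\cH|+7|B|+\frac X8\le709(|B|+n_0)+\frac X8.
\]
For $k\ge5000$, both $709/(k-3)$ and $1/8$ are less than $0.142$. Hence~\eqref{eq:budget} gives $n\le0.142\cdot7n<n$, a contradiction.
\end{proof}

Neither bound in Theorem~\ref{th:large} can be lowered, as examples in~\cite{EGL16} show. For completeness we describe such examples. The $k$ segments from $(0,0)$ to $(i,1)$, for $1\le i\le k$, together with the segment from $(0,1)$ to $(k+1,1)$, form a $k$-touching set with intersection graph $K_{k+1}$. For strings, take the $k$ polygonal lines with successive vertices $(i,1),(0,0),(i,-1)$, and the two polygonal lines with successive vertices $(0,\pm1),(k+1,\pm1),(k+2,0)$. They form a $1$-intersecting $k$-touching set with intersection graph $K_{k+2}$. We have not tried to find the least $k$ for which Theorem~\ref{th:large} holds.

\end{document}
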